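# Carleson embeddings and composition operators on Hardy-Orlicz spaces, without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We characterize the bounded and the compact embeddings $H^{\Psi_1}\to L^{\Psi_2}(\mu)$, for every measure $\mu$ and every pair of Orlicz functions. The method applies to all rearrangement invariant spaces. For composition operators on $H^\Psi$, we estimate the essential norm and characterize weak compactness for every $\Psi$, and we show that compactness implies order boundedness exactly when $\Psi\in\Delta^2$. In the last part, we characterize the $p$-summing composition operators, $1<p<\infty$, for every $\Psi\in\Delta^0$.*

**Mathematics Subject Classification.** Primary: 47 B 33 – 46 E 30; Secondary: 30 H 10 – 47 B 10

**Key-words.** *Carleson measure – composition operator – Hardy-Orlicz space – summing operator – weak compactness*

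## 1. Introduction

Let $\mu$ be a finite positive measure on the closed unit disk $\overline{\mathbb D}$, absolutely continuous on the circle $\mathbb T$, and let $\Psi_1,\Psi_2$ be Orlicz functions. The *Carleson embedding* is the formal identity $J_\mu\colon H^{\Psi_1}\to L^{\Psi_2}(\mu)$. If $\phi\colon\mathbb D\to\mathbb D$ is analytic and $\mu_\phi$ is the image of the Haar measure $m$ under its boundary values, then $J_{\mu_\phi}$ is a model for the *composition operator* $C_\phi\colon f\mapsto f\circ\phi$.

For power functions, the bounded embeddings are known by the theorems of Carleson, Duren (see [7]) and Luecking [13]. Arbitrary Orlicz functions were considered by Lefèvre, Li, Queffélec and Rodríguez-Piazza [10]. Set
$$S(\xi,h)=\{z\in\overline{\mathbb D}\,;\ |z-\xi|<h\},\qquad \rho_\mu(h)=\sup_{\xi\in\mathbb T}\mu\big(S(\xi,h)\big),\qquad K_\mu(h)=\sup_{0<t\le h}\frac{\rho_\mu(t)}t .$$

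**Theorem 1.1** ([10], Theorems 4.11 and 4.18). *i) If $J_\mu$ is compact, then*
$$\rho_\mu(h)=o\Big(\frac1{\Psi_2\big(A\Psi_1^{-1}(1/h)\big)}\Big)\quad\text{as } h\to0,\ \text{for every }A>0.\tag{$R_0$}$$
*If $\mu(\mathbb T)=0$ and $hK_\mu(h)$ satisfies the same estimate, then $J_\mu$ is compact.*

*ii) $C_\phi$ is compact on $H^\Psi$ if and only if $\mu_\phi$ satisfies $(R_0)$ with $\Psi_1=\Psi_2=\Psi$.*

Examples in [10] show that neither condition in i) is a characterization, and that boundedness presents the same gap. The gap is closed there for $\Psi_1=\Psi_2$ under a regularity condition. In the half-plane, Dje and Sehba [6] obtain criteria when $\Psi_2/\Psi_1$ increases, and list the case where it decreases as open. Hardy spaces built on rearrangement invariant spaces were studied through interpolation by Mastyło and Rodríguez-Piazza [14].

We remove all assumptions by measuring unions of windows. For $z\in\mathbb D$, let $I_z$ be the open arc centered at $z/|z|$ with $m(I_z)=1-|z|$ (and $I_0=\mathbb T$). The *tent* over an open set $O\subseteq\mathbb T$ is $\widehat O=O\cup\{z\in\mathbb D\,;\ I_z\subseteq O\}$. Put
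$$\tau_\mu(t)=\sup\{\mu(\widehat O)\,;\ m(O)\le t\},\qquad d_k=\tau_\mu(2^{-k})-\tau_\mu(2^{-k-1}),$$
$$\Lambda(A)=\sum_{k\ge0}\ \max_{0\le x\le\Psi_1^{-1}(2^k)}\big[d_k\Psi_2(Ax)-2^{-k}\Psi_1(x)\big].$$
Our main result is the following, where $\|\cdot\|_e$ is the distance to the compact operators.

**Theorem 1.2.** *Let $\mu$, $\Psi_1$ and $\Psi_2$ be arbitrary.*

*1) $J_\mu$ is bounded if and only if $\Lambda(A)<\infty$ for some $A>0$, and $\|J_\mu\|\approx\inf\{1/A\,;\ \Lambda(A)\le1\}$.*

*2) $J_\mu$ is compact if and only if $\mu(\mathbb T)=0$ and $\Lambda(A)<\infty$ for every $A>0$.*

*3) If $J_\mu$ is bounded and $\mu(\mathbb T)=0$, then $\|J_\mu\|_e\approx\inf\{1/A\,;\ \Lambda(A)<\infty\}$.*

*The constants are absolute.*

The paper has five sections, of which Section 2 fixes the notation. In Section 3, we prove Theorem 1.2 and a version for all rearrangement invariant spaces (Corollary 3.4). Tents are a classical tool for the upper estimate; the point is that a single outer function reverses that estimate at all levels at once. The function $\tau_\mu$ plays the part of Maz'ya's isocapacitary function [15].

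Section 4 deals with composition operators. Theorem 4.2 turns Theorem 1.1 ii) into an estimate of the essential norm. Weak compactness on $H^\Psi$ coincides with compactness for $\Psi\in\Delta^0$ ([10], Theorem 4.21), but not on every non-reflexive $H^\Psi$ [11]. Theorem 4.3 characterizes it for every $\Psi$. Next, for $\Psi\in\Delta^2$, compactness is equivalent to order boundedness into $M^\Psi$ ([10], Theorem 3.24; see Charpentier [3] for the ball and for Bergman-Orlicz spaces). The authors of [10] suggest that $\Delta^2$ might be weakened. Theorem 4.4 shows that it cannot.

Section 5 concerns $p$-summing operators. For $\Psi\in\Delta^2$, an order bounded composition operator which is $p$-summing for no $p$ is constructed in [10], Theorem 3.27. For the classical Hardy spaces, the summing embeddings were described by Lefèvre and Rodríguez-Piazza [12]. Theorem 5.1 gives a characterization which covers every $\Psi\in\Delta^0$ and $1<p<\infty$. We do not settle the case $p=1$.

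## 2. Notation

An Orlicz function is a convex increasing function $\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ and $\Psi(x)/x\to\infty$. Its complementary function is $\Phi$, and $\chi_A(u)=\Psi\big(A\Psi^{-1}(u)\big)$. The space $L^\Psi$ carries the Luxemburg norm. The closure $M^\Psi$ of $L^\infty$ consists of the $f$ with $\int\Psi(A|f|)<\infty$ for all $A$, and its dual is $L^\Phi$ (see [17]).

We identify $f\in H^1$ with its boundary values, and set $H^\Psi=H^1\cap L^\Psi(\mathbb T)$ and $HM^\Psi=H^1\cap M^\Psi(\mathbb T)$. One has $\|f\circ\phi\|_\Psi=\|f\|_{L^\Psi(\mu_\phi)}$.

The decreasing rearrangement of $|f|$ is $f^*$, and $u\prec v$ means that $\int_0^tu^*\le\int_0^tv^*$ for all $t$. This implies $\int\Psi(|u|)\le\int\Psi(|v|)$, and $\|u\|_X\le\|v\|_X$ in every rearrangement invariant (r.i.) space $X$ in the sense of [1].

### 2.1. Growth conditions

The first four conditions are required for large $x$ only, with some $\beta>1$.

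- $\Delta_2$: $\Psi(2x)\le \beta\Psi(x)$.
- $\nabla_2$: $\Psi(\beta x)\ge2\beta\Psi(x)$.
- $\Delta^0$: $\Psi(\beta x)/\Psi(x)\to\infty$.
- $\Delta^2$: $\Psi(x)^2\le\Psi(\beta x)$.
- *Lower type $q$*: $\Psi(ax)\le C\big(1+a^q\Psi(x)\big)$ for all $0\le a\le1$ and $x\ge0$.

Condition $\Delta^2$ implies $\Delta^0$. Iterating $\Psi(\beta x)\ge\beta^q\Psi(x)$, one sees that $\Delta^0$ implies every lower type.

### 2.2. Some specific functions

Jensen's inequality for the Poisson kernel gives
$$|f(z)|\le2\,\Psi^{-1}\Big(\frac1{1-|z|}\Big)\|f\|_\Psi.\tag{2.1}$$
The function $u_{\xi,h}(z)=h^2\big(1-(1-h)\bar\xi z\big)^{-2}$ satisfies ([10], Corollary 3.10):
$$\|u_{\xi,h}\|_\Psi\le 1/\Psi^{-1}(1/h),\qquad |u_{\xi,h}|\ge1/4\ \text{ on }S(\xi,h).\tag{2.2}$$

If $I$ is an open arc with center $\xi$ and $m(I)=t<1$, then $S(\xi,t/2)\subseteq\widehat I\subseteq S(\xi,4t)$. A tent is the union of the tents over the components of its base, so
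$$\rho_\mu(t/2)\le\tau_\mu(t)\le4t\,K_\mu(4t).\tag{2.3}$$
Moreover $\widehat O\subseteq O\cup\{1-m(O)\le|z|<1\}$. Hence $\tau_\mu(0^+)=0$ and $\tau_\mu(2^{-k})=\sum_{j\ge k}d_j$.

Finally, with $M$ the uncentered Hardy-Littlewood operator, we set
$$\mathcal Mv=\big(M(|v|^{1/2})\big)^2,\qquad Nf(\xi)=\sup\{|f(z)|\,;\ \xi\in I_z\}.$$

## 3. Carleson measures

### 3.1. Preliminary results

The use of a power of the maximal function in the next lemma goes back to Coifman and Rochberg [4].

**Lemma 3.1.** *1) There is an absolute constant $C_0$ such that $\mathcal Mv\prec C_0v$ for $v\in L^1$, and $Nf\prec C_0f$ for $f\in H^1$.*

*2) For $0\le v\in L^1$, let $F_v$ be the outer function of modulus $\mathcal Mv$ on $\mathbb T$ (with $F_0=0$). If $v\ge\lambda$ on $I_a$, then*
$$|F_v(z)|\ge\lambda\,\frac{(1-|a|)^2}{|1-\bar az|^2},\qquad z\in\mathbb D.$$
*In particular, if $v\ge\lambda$ on an open set $O$, then $|F_v|\ge\lambda/4$ on $\widehat O$ (almost everywhere on $O$).*

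**Proof.** 1) The operator $\mathcal M$ is bounded on $L^\infty$, and on $L^1$ because $M$ is bounded on $L^2$. It satisfies $\mathcal M(v_0+v_1)\le2\mathcal Mv_0+2\mathcal Mv_1$. The first claim follows from the formula
$$\int_0^tv^*=\inf\{\|v_0\|_1+t\|v_1\|_\infty\,;\ v=v_0+v_1\}.$$
For $f\in H^1$, the function $|f|^{1/2}$ is dominated by the Poisson integral of its boundary values. Thus $Nf\le C\mathcal Mf$.

2) Let $\xi\in\mathbb T$. The smallest closed arc containing $I_a$ and $\xi$ has measure at most $|\xi-a|=|1-\bar a\xi|$. Hence $\mathcal Mv(\xi)\ge\lambda(1-|a|)^2/|1-\bar a\xi|^2$. As $(1-\bar az)^2F_v(z)$ is outer, the inequality extends to $\mathbb D$. For the last assertion, take $z=a$, and note that $\mathcal Mv\ge\lambda$ on $O$. $\square$

### 3.2. General measures

The following statement involves no function space. Part 1) is the classical argument for Carleson's theorem, and part 2) says that this argument loses nothing.

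**Theorem 3.2.** *1) For every $f\in H^1$ and $\lambda>0$, one has $\mu(|f|>\lambda)\le\tau_\mu\big(m(Nf>\lambda)\big)$.*

*2) For every $0\le g\in L^1$, there is $f\in H^1$ with $f\prec16C_0\,g$ such that*
$$\mu(|f|>\lambda)\ge\tfrac12\,\tau_\mu\big(m(g>\lambda)\big)\quad\text{for all }\lambda>0.$$

**Proof.** 1) The set $\{Nf>\lambda\}$ is the union of the $I_z$ with $|f(z)|>\lambda$. It is open, and its tent contains $\{|f|>\lambda\}$ up to a null subset of $\mathbb T$.

2) Put $y_j=g^*(2^{-j-1})$ for $j\ge0$. Observe that
$$\text{if }\ 2^{-k-1}<m(g>\lambda)\le2^{-k},\ \text{ then }\ y_j>\lambda\iff j\ge k.\tag{3.1}$$
Choose open sets $O_j$ with $m(O_j)\le2^{-j}$ and $\mu(\widehat O_j)\ge\frac12\tau_\mu(2^{-j})$. Set
$$v=\sup_jy_j\mathbf 1_{O_j},\qquad f=4F_v .$$
With $\lambda$ and $k$ as in (3.1), we have $m(v>\lambda)\le2^{1-k}\le4\,m(g>\lambda)$. If $m(g>\lambda)=0$, then $m(v>\lambda)=0$ too. Thus $v\prec4g$, and $f\prec16C_0g$.

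By Lemma 3.1, $|f|\ge y_k>\lambda$ on $\widehat O_k$. Therefore $\mu(|f|>\lambda)\ge\frac12\tau_\mu(2^{-k})\ge\frac12\tau_\mu\big(m(g>\lambda)\big)$. $\square$

For an r.i. space $X$, let $HX=H^1\cap X$, with unit ball $B_{HX}$. The next lemma shows that the essential norm also depends only on distribution functions.

**Lemma 3.3.** *Let $Y$ be a Banach function space over $\mu$, with the Fatou property, such that $\|\mathbf 1_E\|_Y\to0$ as $\mu(E)\to0$. Assume that $\mu(\mathbb T)=0$ and that $J_\mu\colon HX\to Y$ is bounded. Then*
$$L:=\lim_{R\to\infty}\sup_{f\in B_{HX}}\|(|f|-R)_+\|_Y=\lim_{r\to1}\sup_{f\in B_{HX}}\|f\mathbf 1_{\{|z|>r\}}\|_Y,$$
*and $L/2\le\|J_\mu\|_e\le2L$. For $\mu=\mu_\phi$ and $Y=L^{\Psi_2}(\mu)$, these bounds also hold for $C_\phi\colon HX\to H^{\Psi_2}$.*

**Proof.** Given $r$, the ball $B_{HX}$ is bounded by some $R$ on $\{|z|\le r\}$, and then $(|f|-R)_+\le|f|\mathbf 1_{\{|z|>r\}}$. Conversely, $|f|\mathbf 1_{\{|z|>r\}}\le(|f|-R)_++R\mathbf 1_{\{|z|>r\}}$ for all $R$ and $r$. So the two limits agree.

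Let $D_sf(z)=f(sz)$, $s<1$. This is a compact contraction of $HX$. As $s\to1$, $f-D_sf\to0$ on compact sets, uniformly for $f\in B_{HX}$. Hence $\limsup_s\|J_\mu-J_\mu D_s\|\le2L$.

For the lower bound, choose $r_n\to1$ and $f_n\in B_{HX}$ with $\|f_n\mathbf 1_{\{|z|>r_n\}}\|_Y\to L$. Then choose integers $l_n\to\infty$ with $r_n^{l_n}\to1$. The functions $g_n=z^{l_n}f_n$ lie in $B_{HX}$, tend to $0$ on $\mathbb D$, and satisfy $\liminf\|g_n\|_Y\ge L$. If $K$ is compact, we may assume that $(Kg_n)$ converges, and we have
$$2\|J_\mu-K\|\ge\|g_n-g_l\|_Y-\|Kg_n-Kg_l\|.$$
Let $l\to\infty$, using the Fatou property, and then $n\to\infty$. This gives $2\|J_\mu-K\|\ge L$. Both arguments apply unchanged to $C_\phi$. $\square$

**Corollary 3.4.** *Let $\mu$ be a probability measure, and let $X,Y$ be r.i. spaces on $(0,1)$. Put*
$$T_\mu g(s)=\inf\{\lambda>0\,;\ \tau_\mu(m(|g|>\lambda))\le s\}.$$
*Then $\|J_\mu\colon HX\to Y(\mu)\|\approx\sup_{\|g\|_X\le1}\|T_\mu g\|_Y$. If this is finite, $\mu(\mathbb T)=0$ and $Y\ne L^\infty$, then*
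$$\|J_\mu\|_e\approx\lim_{R\to\infty}\sup_{\|g\|_X\le1}\|(T_\mu g-R)_+\|_Y .$$

**Proof.** Write $f^*_\mu$ for the rearrangement with respect to $\mu$. Part 1) of Theorem 3.2 gives $f^*_\mu\le T_\mu(Nf)$. The function $f$ of part 2) satisfies $T_\mu g(s)\le f_\mu^*(s/2)$. Since dilation by $2$ has norm at most $2$ on $Y$, Lemmas 3.1 and 3.3 finish the proof. $\square$

**Proof of Theorem 1.2.** Let $\nu=\sum_{k\ge0}d_k\delta_k$, a measure on $\mathbb N$. Let $B$ be the set of sequences $x\ge0$ with $\sum2^{-k}\Psi_1(x_k)\le1$.

*a) Reduction to sequences.* Let $\|f\|_{\Psi_1}\le1$, $g=Nf/C_0$ and $y_k=g^*(2^{-k-1})$. Then
$$\sum_k2^{-k}\Psi_1(y_k)\le4\int\Psi_1(g)\,dm\le4,$$
so $y/4\in B$. By Theorem 3.2, 1) and (3.1), we have $\mu(|f|>C_0\lambda)\le\nu(y>\lambda)$ for all $\lambda$.

Conversely, let $x\in B$. Let $g$ take the value $\max_{j\le k}x_j$ on a set of measure $2^{-k-1}$, these sets being disjoint. Then
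$$\int\Psi_1(g)\,dm\le\sum_k2^{-k-1}\sum_{j\le k}\Psi_1(x_j)\le1 .$$
If $k$ is the first index with $x_k>\lambda$, then $m(g>\lambda)=2^{-k}$ and $\nu(x>\lambda)\le\tau_\mu(2^{-k})$. Theorem 3.2, 2) therefore gives $f$ with $\|f\|_{\Psi_1}\le16C_0$ and $\nu(x>\lambda)\le2\mu(|f|>\lambda)$ for all $\lambda$.

Put $\gamma_n=\sup_{x\in B}\|x\mathbf 1_{\{k\ge n\}}\|_{L^{\Psi_2}(\nu)}$. The two comparisons show that $\|J_\mu\|\approx\gamma_0$. If this is finite and $\mu(\mathbb T)=0$, then by Lemma 3.3 they also give
$$\|J_\mu\|_e\approx\lim_{R\to\infty}\sup_{x\in B}\|(x-R)_+\|_{L^{\Psi_2}(\nu)}=\lim_n\gamma_n.$$
The last equality is proved as in Lemma 3.3, since $x_k\le\Psi_1^{-1}(2^k)$ on $B$ and $\nu(k\ge n)\to0$.

*b) Computation of $\gamma_n$.* We use the standard argument for inclusions between modular sequence spaces (see [16]). Let $\Lambda_n(A)$ be the sum of the terms of $\Lambda(A)$ of index $k\ge n$. If $\Lambda_n(A)\le1$, then $\sum_{k\ge n}d_k\Psi_2(Ax_k)\le2$ on $B$, so $\gamma_n\le2/A$.

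Suppose now that $\gamma_n\le1/(2A)$, so that $\sum_{k\ge n}d_k\Psi_2(Ax_k)\le1/2$ on $B$. Let $x_k$ realize the $k$-th maximum in $\Lambda(A)$, and put $\alpha_k=2^{-k}\Psi_1(x_k)$ and $\beta_k=d_k\Psi_2(Ax_k)$. Then $\alpha_k\le1$ and $\alpha_k\le\beta_k$. For every finite set $E$ of indices $k\geq n$,
$$\sum_E\alpha_k\le1\quad\Longrightarrow\quad\sum_E\alpha_k\le\sum_E\beta_k\le\frac12 .$$
The hypothesis of this implication holds for singletons, so $\alpha_k\le1/2$. By induction on the cardinality, it then holds for all $E$. Thus $\Lambda_n(A)\le1/2$.

We have proved that $\gamma_n\approx\inf\{1/A\,;\ \Lambda_n(A)\le1\}$. Taking $n=0$ gives 1), because $\Lambda(\varepsilon A)\le\varepsilon\Lambda(A)$ for $\varepsilon\le1$. Letting $n\to\infty$ gives 3).

Finally, $(z^n)$ is weakly null in $H^{\Psi_1}$ by the Riemann-Lebesgue lemma, and $|z^n|\ge\mathbf 1_{\mathbb T}$. So $\mu(\mathbb T)=0$ as soon as $J_\mu$ is completely continuous, and 2) follows from 3). $\square$

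**Examples.** **1.** Let $\Psi_1(x)=x^p$, $\Psi_2(x)=x^q$ and $b_k=2^{kq/p}d_k$. The $k$-th term of $\Lambda(A)$ is $\max_{0\le s\le1}(A^qb_ks^q-s^p)$. For $q\ge p$, boundedness means $(b_k)\in\ell^\infty$, which by (2.3) is the condition of Carleson and Duren. For $q<p$, it means $(b_k)\in\ell^{p/(p-q)}$.

**2.** Let $\Psi_1(x)=e^x-1$ and $\Psi_2(x)=x^q$. The $k$-th term lies between $d_kA^q\log^q(1+2^{k/2})-2^{-k/2}$ and $d_kA^q\log^q(1+2^k)$. Hence $J_\mu$ is bounded if and only if $\sum k^qd_k<\infty$.

## 4. Composition operators

Here $\mu=\mu_\phi$, and we write $\rho,\tau$ for $\rho_\mu,\tau_\mu$. We need the homogeneity theorem of [10] (Theorem 4.19): there is an absolute constant $k_1\ge1$ such that
$$\mu\big(S(\xi,\varepsilon h)\big)\le k_1\varepsilon\,\mu\big(S(\xi,h)\big),\qquad 0<\varepsilon\le1,\quad0<h<1-|\phi(0)|.$$
Together with (2.3), it yields
$$\frac{\tau(t)}t\le4k_1\frac{\rho(h)}h\qquad\text{for }0<4t\le h<1-|\phi(0)|.\tag{4.1}$$
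It also shows that either $\rho(h)=o(h)$, or $ch\le\rho(h)\le Ch$ for all small $h$, with $c>0$.

### 4.1. Compact composition operators

We begin with a variant of [10], Lemma 4.14.

**Lemma 4.1.** *Let $A,\delta,R>0$ with $\delta/\Psi_1(R)<1-|\phi(0)|$, and let $f\in H^1$ with $\int\Psi_1(Nf)\,dm\le1$. Assume that, for all $x\ge R$,*
$$\rho\Big(\frac\delta{\Psi_1(x)}\Big)\Psi_2(Ax)\le1\qquad\text{and}\qquad4\,m(Nf>x)\le\frac\delta{\Psi_1(x)}.$$
*Then $\int_{\{|f|>R\}}\Psi_2(A|f|/2)\,d\mu\le8k_1/\delta$.*

**Proof.** Let $x_j=2^jR$. By Theorem 3.2, 1) and (4.1) with $h=\delta/\Psi_1(x_j)$,
$$\Psi_2(Ax_j)\,\mu(|f|>x_j)\le\frac{4k_1}\delta\,\Psi_1(x_j)\,m(Nf>x_j).$$
The sum over $j\ge0$ of the left-hand sides dominates the integral. By convexity, $\sum_{x_j<y}\Psi_1(x_j)\le2\Psi_1(y)$. So the sum of the right-hand sides is at most $8k_1/\delta$. $\square$

**Theorem 4.2.** *Let*
$$\ell=\limsup_{h\to0}\frac{\Psi_1^{-1}(1/h)}{\Psi_2^{-1}\big(1/\rho(h)\big)}.$$
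*Then $C_\phi\colon H^{\Psi_1}\to H^{\Psi_2}$ is bounded if and only if $\ell<\infty$. If it is, and if $|\phi|<1$ a.e. on $\mathbb T$, then $\|C_\phi\|_e\approx\ell$, with absolute constants.*

**Proof.** Testing on $\Psi_1^{-1}(1/h)u_{\xi,h}$ and using (2.2) gives $\ell\le4\|C_\phi\|$. It also gives $\ell\le4L$, with $L$ as in Lemma 3.3.

Conversely, let $\ell<1/b$. Then $\rho(h)\Psi_2\big(b\Psi_1^{-1}(1/h)\big)\le1$ for small $h$. Since $\Psi_1^{-1}(\Psi_1(x)/4)\ge x/4$, the first assumption of Lemma 4.1 holds with $\delta=4$, $A=b/4$ and some $R$. By Markov's inequality, the second holds whenever $\|f\|_{\Psi_1}\le1/C_0$. For such $f$ we get $\|(|f|-R)_+\|_{L^{\Psi_2}(\mu)}\le16k_1/b$. So $C_\phi$ is bounded and $L\le16k_1C_0\ell$. Lemma 3.3 concludes. $\square$

### 4.2. Weakly compact composition operators

The space $H^\Psi$ is reflexive when $\Psi$ satisfies both $\Delta_2$ and $\nabla_2$. The next theorem covers all other cases.

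**Theorem 4.3.** *Consider the condition:*
$$\text{for every }A>0\text{ there is }\delta>0\text{ such that }\ \rho(\delta h)\le\frac1{\chi_A(1/h)}\ \text{ for small }h.\tag{$R_w$}$$

*1) $C_\phi$ maps $H^\Psi$ into $HM^\Psi$ if and only if $(R_w)$ holds.*

*2) If $\Psi\notin\Delta_2$, then $C_\phi$ is weakly compact on $H^\Psi$ if and only if $(R_w)$ holds.*

*3) If $\Psi\in\Delta_2$ and $\Psi\notin\nabla_2$, then $C_\phi$ is weakly compact if and only if it is compact.*

**Remark.** Compactness is $(R_w)$ with $\delta=1$. Under $\Delta^0$, one has $\Psi^{-1}(\delta/h)\ge\Psi^{-1}(1/h)/\beta$ for small $h$, so the two conditions coincide, as found in [10]. Part 3) is the analogue of Sarason's theorem for $H^1$ [18].

**Proof.** 1) Assume $(R_w)$, and let $\|f\|_\Psi\le1/C_0$. Since $\Psi(Nf)$ is integrable, $\Psi(x)\,m(Nf>x)\to0$. So Lemma 4.1 applies for every $A$, with $R$ depending on $f$ and $A$. Hence $f\circ\phi\in HM^\Psi$.

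Suppose that $(R_w)$ fails for some $A$. There are $h_n\to0$ with $\rho(4^{-n}h_n)>1/\Psi(Ax_n)$, where $x_n=\Psi^{-1}(1/h_n)$ and $n\ge1$. Choose open arcs $I_n$ with $m(I_n)=2\cdot4^{-n}h_n$ and $\mu(\widehat I_n)>1/\Psi(Ax_n)$.

The function $v=\sup_nx_n\mathbf 1_{I_n}$ satisfies $\int\Psi(v)\,dm\le1$. By Lemma 3.1, $f=4F_v$ belongs to $H^\Psi$ and $|f|\ge x_n$ on $\widehat I_n$. So $\int_{\{|f|\ge x_n\}}\Psi(A|f|)\,d\mu\ge1$ for all $n$. As $x_n\to\infty$, the function $\Psi(A|f|)$ is not $\mu$-integrable, and $f\circ\phi\notin HM^\Psi$.

2) Let $C_\phi$ be weakly compact and $f\in H^\Psi$. The bounded functions $(D_sf)\circ\phi$ tend pointwise to $f\circ\phi$ as $s\to1$, and they have a weak cluster point in $HM^\Psi$. So $f\circ\phi\in HM^\Psi$, and $(R_w)$ holds by 1).

Conversely, assume $(R_w)$. With $A=2$ and $h=1/\Psi(x)$, it gives $\rho(\delta h)/h\le\Psi(x)/\Psi(2x)$. The lower limit of the right-hand side is $0$, because $\Psi\notin\Delta_2$. By (4.1), $\tau(t)=o(t)$, and in particular $\mu(\mathbb T)=0$.

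By the theorems of Montel and Eberlein, it suffices to show the following: if $\int\Psi(Nf_n)\,dm\le1$ and $f_n\to0$ on compact sets, then $f_n\circ\phi\to0$ weakly. These functions lie in $M^\Psi$ by 1), so we need only test against $w$ with $\int\Phi(|w|)\,dm<\infty$.

Put $\eta_R=\sup\{\tau(t)/t\,;\ 0<t\le1/\Psi(R)\}$, which tends to $0$ as $R\to\infty$. Theorem 3.2, 1) gives
$$\int\big(\Psi(|f_n|)-\Psi(R)\big)_+d\mu\le\eta_R\int_R^\infty\Psi'(\lambda)\,m(Nf_n>\lambda)\,d\lambda\le\eta_R.$$
By Young's inequality on $E_r=\{|\phi|>r\}\subseteq\mathbb T$,
$$\int|f_n\circ\phi|\,|w|\,dm\le\|w\|_1\sup_{|z|\le r}|f_n(z)|+\Psi(R)\,m(E_r)+\eta_R+\int_{E_r}\Phi(|w|)\,dm.$$
Let $n\to\infty$, then $r\to1$, then $R\to\infty$.

3) Under $\Delta_2$, condition $(R_0)$ reads $\rho(h)=o(h)$. So if $C_\phi$ is not compact, then $\rho(h)\approx h$ near $0$. Since $\Psi\notin\nabla_2$, there are $x_n\to\infty$ with $\Psi(2^nx_n)\le2^{n+1}\Psi(x_n)$. Put $h_n=1/\Psi(2^nx_n)$, and choose $S_n=S(\xi_n,h_n)$ with $\mu(S_n)\approx h_n$. Set
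$$f_n=2^nx_nu_{\xi_n,h_n},\qquad w=\sup_n\frac{\Psi(x_n)}{x_n}\mathbf 1_{S_n}.$$
Then $\|f_n\|_\Psi\le1$. From $\Phi(\Psi(x)/x)\le\Psi(x)$ and $\Psi(x_n)h_n\le2^{-n}$, we get $w\in L^\Phi(\mu)$. On the other hand $\mu(S_n)\to0$, while
$$\int_{S_n}|f_n|w\,d\mu\ge2^{n-2}\Psi(x_n)\mu(S_n)\ge c>0.$$
So the functions $(f_nw)\circ\phi$ are not uniformly integrable. Multiplication by $w\circ\phi$ is bounded from $L^\Psi(\mathbb T)$ to $L^1(\mathbb T)$. By the Dunford-Pettis theorem, $C_\phi$ is not weakly compact. $\square$

### 4.3. Order bounded composition operators

By [10], Proposition 3.14, $C_\phi$ is order bounded into $L^\Psi(\mathbb T)$ (resp. $M^\Psi(\mathbb T)$) if and only if
$$\int\chi_A\Big(\frac1{1-|z|}\Big)\,d\mu_\phi<\infty\quad\text{for some (resp. every) }A>0.\tag{4.2}$$

We also use a theorem of Bishop [2]: *every rotation invariant probability measure $\mu$ on $\overline{\mathbb D}$ with $\int\log(1/|z|)\,d\mu<\infty$ equals $\mu_\phi$ for some analytic $\phi\colon\mathbb D\to\mathbb D$.* We denote by $\sigma_r$ the uniform probability on the circle $|z|=r$.

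**Theorem 4.4.** *The following assertions are equivalent:*

*1) $\Psi\in\Delta^2$;*

*2) every compact composition operator on $H^\Psi$ is order bounded into $M^\Psi(\mathbb T)$;*

*3) every compact composition operator on $H^\Psi$ is order bounded into $L^\Psi(\mathbb T)$.*

**Proof.** The implication 1) $\Rightarrow$ 2) is [10], Theorem 3.24, and 2) $\Rightarrow$ 3) is clear.

Assume that $\Psi\notin\Delta^2$. We can choose $(y_n)_{n\ge2}$ with
$$\Psi(y_2)\ge2,\qquad y_{n+1}\ge n^2y_n,\qquad\Psi(n^3y_n)\le\Psi(y_n)^2.$$
Put $h_n=1/\Psi(n^2y_n)$ and $m_n=1/\Psi(ny_n)$. Then $m_2\le1/4$ and $m_{n+1}\le m_n/2$. By Bishop's theorem, there is $\phi$ with
$$\mu_\phi=\sum_nm_n\sigma_{1-h_n}+\Big(1-\sum_nm_n\Big)\sigma_{1/2}.$$
For $n\ge1/A$, we have $m_n\chi_A(1/h_n)=\Psi(An^2y_n)/\Psi(ny_n)\ge1$. So the integral in (4.2) is infinite for every $A$.

It remains to check $(R_0)$. Fix $A$, let $n\ge\max(A,3)$ and $h_n<h\le h_{n-1}$, and put $x=\Psi^{-1}(1/h)<n^2y_n$. A set $S(\xi,h)$ meets only the circles of index $j\ge n$, so $\rho(h)\le2hm_n$. Thus
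$$\rho(h)\chi_A(1/h)\le\frac{2\,\Psi(nx)}{\Psi(ny_n)\Psi(x)}.$$
If $x\le y_n$, this is at most $2/\Psi(x)=2h$. If $x>y_n$, it is at most
$$\frac{2\,\Psi(n^3y_n)}{\Psi(ny_n)\Psi(y_n)}\le\frac{2\,\Psi(y_n)}{\Psi(ny_n)}\le\frac2n.$$
Hence $C_\phi$ is compact, and 3) fails. $\square$

## 5. $p$-summing operators

Let $1<p<\infty$ and $1/p+1/p'=1$. The $p$-summing norm $\pi_p(T)$ is the least constant such that
$$\Big(\sum\|Tf_i\|^p\Big)^{1/p}\le\pi_p(T)\sup_{\|x^*\|\le1}\Big(\sum|x^*(f_i)|^p\Big)^{1/p}$$
for all finite families. The supremum equals $\sup\{\|\sum b_if_i\|\,;\ \|b\|_{p'}\le1\}$ (see [5]).

To each half-open dyadic arc $I$ we attach the box
$$R_I=\{r\xi\,;\ \xi\in I,\ m(I)/2<1-r\le m(I)\}$$
and the point $a_I$ such that $I_{a_I}$ is the interior of $I$. The boxes partition $\mathbb D$, and $|1-\bar a_Iz|\le Cm(I)$ on $R_I$. Put
$$\varepsilon_I=\frac{\Psi_1^{-1}\big(1/m(I)\big)}{\Psi_2^{-1}\big(1/\mu(R_I)\big)},\qquad\mathcal D_k=\big\{I\,;\ 2^k\le\Psi_1^{-1}\big(1/m(I)\big)<2^{k+1}\big\}\quad(k\in\mathbb Z).$$
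Each $\mathcal D_k$ is a finite union of generations. Finally, with empty $\mathcal D_k$ omitted, let
$$v_k=\max_{I\in\mathcal D_k}\frac{\varepsilon_I^p}{m(I)}\mathbf 1_I,\qquad\Sigma_p=\sum_k\int_{\mathbb T}v_k\,dm.$$

**Theorem 5.1.** *Assume that $\Psi_1$ has a lower type $>p'$ and that $\Psi_2$ has a lower type $>p$. Then $J_\mu$ is $p$-summing if and only if $\mu(\mathbb T)=0$ and $\Sigma_p<\infty$. In this case $\pi_p(J_\mu)^p\approx\Sigma_p$, with constants depending only on $p$, $\Psi_1$, $\Psi_2$ and an upper bound for $\|\mu\|$.*

*In particular, this describes the $p$-summing composition operators on $H^\Psi$ for all $\Psi\in\Delta^0$ and $1<p<\infty$.*

**Remark.** For $\Psi_1(x)=\Psi_2(x)=x^s$, each $\mathcal D_k$ contains boundedly many generations, so $\Sigma_p\approx\sum_I(\mu(R_I)/m(I))^{p/s}$. We recover the formula of [12] in the range $s'<p<s$. The results of [12] for $p<s'$ and $p>s$ show that the assumptions on the types cannot be dropped.

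Call a family of dyadic arcs *sparse* if there are pairwise disjoint sets $E_I\subseteq I$ with $m(E_I)\ge m(I)/4$. We need two lemmas, whose proofs are postponed. Both are essentially known: the first is a form of Carleson duality (see [8]), and the second uses the interpolating functions of Jones [9].

**Lemma 5.2.** *Each $\mathcal D_k$ contains a sparse family $\mathcal S_k$ with $\sum_{I\in\mathcal S_k}\varepsilon_I^p\ge\frac16\int v_k\,dm$.*

**Lemma 5.3.** *For every finite sparse family $\mathcal S$, there are $\beta_I\in H^\infty$, $I\in\mathcal S$, such that $\sum_I|\beta_I|\le1$, $\|\beta_I\|_1\le2m(I)$, and $|\beta_I|\ge c$ on $R_I$, where $c>0$ is absolute.*

**Proof of Theorem 5.1.** *a) Necessity.* A $p$-summing operator is completely continuous, so $\mu(\mathbb T)=0$. Consider finitely many values of $k$. Apply Lemma 5.3 to each $\mathcal S_k$ separately, and put $g_I=2^k\beta_I$ for $I\in\mathcal S_k$. Then $\|g_I\|_{L^{\Psi_2}(\mu)}\ge c\,\varepsilon_I/2$. By Lemma 5.2, the bound $\Sigma_p\le C\pi_p(J_\mu)^p$ follows once we show that $\|\sum b_Ig_I\|_{\Psi_1}\le C$ whenever $\|b\|_{p'}\le1$.

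Let $G_k=\sum_{I\in\mathcal S_k}|b_I||\beta_I|\le1$. By Jensen's inequality, and since $m(I)\le1/\Psi_1(2^k)$ on $\mathcal D_k$,
$$\Psi_1(2^k)\int G_k^{p'}dm\le2\sum_{I\in\mathcal S_k}|b_I|^{p'}.\tag{5.1}$$
Let $q>p'$ be a lower type of $\Psi_1$, and put $\theta=p'/q<1$ and $G=\max_k2^kG_k^\theta$. Then $G_k\le\min\big(1,(2^{-k}G)^{1/\theta}\big)$. Splitting the sum according to whether $2^k\le G$ or not, we obtain
$$\Big|\sum b_Ig_I\Big|\le\sum_k2^kG_k\le C_\theta\,G.$$
By the lower type, $\Psi_1(G)\le C\big(1+\sum_kG_k^{p'}\Psi_1(2^k)\big)$. By (5.1), the integral of the right-hand side is at most $3C$. This proves the claim.

*b) Sufficiency.* Let $q>p$ now be a lower type of $\Psi_2$. Put $W_k=F_{v_k}$, so that $\|W_k\|_1\le C_0\int v_k\,dm$. Define $r_k$ by $1-r_k=\frac14\min_{I\in\mathcal D_k}m(I)$. By (2.1), the functionals $f\mapsto2^{-k}f(r_k\xi)$, $\xi\in\mathbb T$, have norm at most $16$ on $H^{\Psi_1}$. It is therefore enough to prove that
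$$\|f\|_{L^{\Psi_2}(\mu)}^p\le C\sum_k\int_{\mathbb T}|2^{-k}f(r_k\xi)|^p\,|W_k(\xi)|\,dm(\xi).\tag{5.2}$$
Indeed, summing (5.2) over a finite family gives $\pi_p(J_\mu)^p\le C\Sigma_p$.

Let $|f|$ attain its maximum over $\overline{R_I}$ at $z_I$, and put $t_I=|f(z_I)|/\Psi_2^{-1}\big(1/\mu(R_I)\big)$. If $\sum t_I^q\le1$, the lower type gives $\int_{R_I}\Psi_2(|f|)\,d\mu\le C\big(\mu(R_I)+t_I^q\big)$. By homogeneity, it follows that
$$\|f\|_{L^{\Psi_2}(\mu)}\le C\Big(\sum_It_I^q\Big)^{1/q}.\tag{5.3}$$

Fix $k$, and let $\zeta_I=z_I/r_k$ for $I\in\mathcal D_k$. Then $1-|\zeta_I|\ge m(I)/4$ and $|1-\bar a_I\zeta_I|\le Cm(I)$. Lemma 3.1 gives $|W_k(\zeta_I)|\ge c\,\varepsilon_I^p/m(I)$. With $f_k(z)=f(r_kz)W_k(z)^{1/p}\in H^p$, we get
$$t_I\le2^{-k}\varepsilon_I|f(z_I)|\le C\,2^{-k}m(I)^{1/p}|f_k(\zeta_I)|.$$

Consider the measure $\omega=\sum_{I\in\mathcal D_k}m(I)^{q/p}\delta_{\zeta_I}$. If $\zeta_I\in S(\xi,h)$, then $m(I)<4h$ and $I\subseteq S(\xi,Ch)$. Since $q>p$,
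$$\omega\big(S(\xi,h)\big)\le Ch\sum_{2^{-n}<4h}2^{-n(q/p-1)}\le Ch^{q/p}.$$
By Duren's theorem ([7], Theorem 9.4), this estimate implies that $H^p$ embeds in $L^q(\omega)$, with a constant depending only on $p$ and $q$. Hence
$$\Big(\sum_{I\in\mathcal D_k}t_I^q\Big)^{1/q}\le C\,2^{-k}\|f_k\|_p.$$
Combined with (5.3) and $\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^p}$, this is (5.2). $\square$

**Proof of Lemma 5.2.** Put $\lambda_I=\varepsilon_I^p/m(I)$. We build a family $\mathcal P$, starting from the maximal arcs of $\mathcal D_k$. For each $I\in\mathcal P$, we add its *children*, namely the maximal $J\in\mathcal D_k$ with $J\subsetneq I$ and $\lambda_J>2\lambda_I$. Then $v_k\le2\sum_{\mathcal P}\lambda_I\mathbf 1_I$, so $\int v_k\,dm\le2\sum_{\mathcal P}\varepsilon_I^p$.

Let $\mathcal S_k$ consist of the $I\in\mathcal P$ whose children cover at most $3/4$ of $I$. This family is sparse, with $E_I$ the uncovered part of $I$. For every other $I\in\mathcal P$, the children satisfy $\sum_J\varepsilon_J^p\ge\frac32\varepsilon_I^p$. Therefore $\sum_{\mathcal P\setminus\mathcal S_k}\varepsilon_I^p\le\frac23\sum_{\mathcal P}\varepsilon_I^p$, and the lemma follows. $\square$

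**Proof of Lemma 5.3.** List the arcs as $I_1,\dots,I_n$ by non-increasing length, and write $a_j=a_{I_j}$. Put
$$U_j=\Big(\frac{1-|a_j|^2}{1-\bar a_jz}\Big)^2,\qquad V_j=(1-|a_j|^2)\frac{1+\bar a_jz}{1-\bar a_jz},\qquad\beta_{I_i}=U_i\exp\Big(-\sum_{j\ge i}V_j\Big).$$
We have
$$\operatorname{Re}V_j=\frac{(1-|a_j|^2)(1-|a_jz|^2)}{|1-\bar a_jz|^2}\ge|U_j|.$$
Since $se^{-s}\le1-e^{-s}$, it follows that
$$|\beta_{I_i}|\le e^{-\sum_{j>i}|U_j|}-e^{-\sum_{j\ge i}|U_j|},$$
and these terms have sum at most $1$. Also $\|\beta_{I_i}\|_1\le\|U_i\|_1=1-|a_i|^2\le2m(I_i)$.

Let $z\in R_{I_i}$. Then $|U_i(z)|\ge c$, and $1-|a_jz|^2\le5(1-|z|^2)$ for $j\ge i$. Hence
$$\sum_{j\ge i}\operatorname{Re}V_j(z)\le10\sum_jm(I_j)\frac{1-|z|^2}{|1-\bar a_jz|^2}.$$
By sparseness, $\sum m(I_j)\delta_{a_j}$ is a Carleson measure with an absolute constant. Carleson's theorem, applied to the normalized reproducing kernel of $H^2$ at $z$, bounds the last sum by an absolute constant. $\square$

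As a consequence, Theorem 3.27 of [10] extends from $\Delta^2$ to $\Delta^0$.

**Corollary 5.4.** *For every $\Psi\in\Delta^0$, there is a composition operator on $H^\Psi$ which is order bounded into $M^\Psi(\mathbb T)$, but $p$-summing for no $p\ge1$.*

**Proof.** By Bishop's theorem, take $\phi$ with $\mu_\phi=\sum_{n\ge1}m_n\sigma_{1-2^{-n}}$, where $m_n=c/\chi_{n^2}(2^n)$ and $c\ge1$ is the normalizing constant. For $n^2\ge A$, convexity gives $m_n\chi_A(2^n)\le cA/n^2$. So (4.2) holds for every $A$.

Let $1<p<q$. Lower type $q$ implies $\Psi^{-1}(bu)\le Cb^{1/q}\Psi^{-1}(u)$ for $b\ge1$ and $u$ large. If $m(I)=2^{-n}$, then $\mu_\phi(R_I)=2^{-n}m_n$, whence $\varepsilon_I\ge c'\,2^{-n/q}n^{-2}$ for large $n$. The $2^n$ arcs of this generation are disjoint and lie in the same $\mathcal D_k$. Therefore $\Sigma_p\ge c''\,2^{n(1-p/q)}n^{-2p}$ for all large $n$, and $\Sigma_p=\infty$.

By Theorem 5.1, $C_\phi$ is $p$-summing for no $p>1$. Hence it is not $1$-summing either. $\square$

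**Remark.** Part b) of the proof of Theorem 5.1 remains valid for $p=1$, but part a) needs $p'<\infty$. We have no characterization of the $1$-summing composition operators on $H^\Psi$ for $\Psi\in\Delta^0$.

## References

[1] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[2] C. J. Bishop, Orthogonal functions in $H^\infty$, *Pacific J. Math.* 220 (2005), 1–31.

[3] S. Charpentier, Small Bergman-Orlicz and Hardy-Orlicz spaces, and their composition operators, arXiv:1610.06775.

[4] R. Coifman, R. Rochberg, Another characterization of BMO, *Proc. Amer. Math. Soc.* 79 (1980).

[5] J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge Univ. Press, 1995.

[6] J. M. T. Dje, B. F. Sehba, Carleson embeddings for Hardy-Orlicz and Bergman-Orlicz spaces of the upper-half plane, arXiv:1908.11083.

[7] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

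[8] T. Hytönen, A. Rosén, On the Carleson duality, *Ark. Mat.* 51 (2013).

[9] P. W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, *Acta Math.* 150 (1983).

[10] P. Lefèvre, D. Li, H. Queffélec, L. Rodríguez-Piazza, Composition operators on Hardy-Orlicz spaces, *Mem. Amer. Math. Soc.* 207 (2010), no. 974. Statement numbers refer to arXiv:math/0610905.

[11] P. Lefèvre, D. Li, H. Queffélec, L. Rodríguez-Piazza, Some new properties of composition operators associated with lens maps, arXiv:1201.0636.

[12] P. Lefèvre, L. Rodríguez-Piazza, Absolutely summing Carleson embeddings on Hardy spaces, arXiv:1610.02246.

[13] D. H. Luecking, Embedding derivatives of Hardy spaces into Lebesgue spaces, *Proc. London Math. Soc.* 63 (1991).

[14] M. Mastyło, L. Rodríguez-Piazza, Carleson measures and embeddings of abstract Hardy spaces into function lattices, *J. Funct. Anal.* 268 (2015).

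[15] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[16] J. Musielak, *Orlicz Spaces and Modular Spaces*, Lecture Notes in Math. 1034, Springer, 1983.

[17] M. M. Rao, Z. D. Ren, *Theory of Orlicz Spaces*, Dekker, 1991.

[18] D. Sarason, Weak compactness of holomorphic composition operators on $H^1$, Lecture Notes in Math. 1511, Springer, 1992, 75–79.
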